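\documentclass[12pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\R}{\mathrm{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}

\title{Unipotent quotients of commutative pseudo-reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that over a field $k$ of characteristic $p$ with $[k:k^p]\leq p$, every commutative wound unipotent group is the quotient of a commutative pseudo-reductive group by its maximal torus. This answers a question of Totaro, which was settled by Rosengarten for the groups killed by $p$. The condition on $k$ is also necessary.
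\end{abstract}


\section{Introduction}

A smooth connected affine algebraic group over a field $k$ is pseudo-reductive if it has no non-trivial smooth connected unipotent normal subgroup. When $k$ is imperfect, such a group need not be reductive. The work of Brian Conrad, Ofer Gabber and Gopal Prasad (\cite{CGP}, \cite{CP}) describes the pseudo-reductive groups in terms of the commutative ones, whose structure is largely unknown.

\bigskip
A commutative pseudo-reductive group $C$ contains a largest torus $T$. The group $U=C/T$ is unipotent, and we call it the unipotent quotient of $C$. The basic example is the Weil restriction $C=\R_{K/k}(\Gm)$ for a finite purely inseparable extension $K/k$, where $T=\Gm$ and $\dim U=[K:k]-1$.

A first step towards a classification is to know which groups $U$ occur. There is one immediate restriction. An extension of $\Ga$ by a torus is always split, so $U$ cannot contain $\Ga$. In other words, $U$ is wound.

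\bigskip
The wound groups of dimension $1$ were classified by Peter Russell in \cite{RUS}. Burt Totaro proved in \cite[Cor.~9.5]{TOT} that each of them is the unipotent quotient of a commutative pseudo-reductive group, and he gave in \cite[Ex.~9.7]{TOT} a commutative wound group of dimension $2$ which is not. He then asked in \cite[Question~9.11]{TOT} whether every commutative wound group occurs when $[k:k^p]=p$. This condition is satisfied by the local and global fields of characteristic $p$, and by the function fields of curves over a perfect field. Zev Rosengarten obtained in \cite[Sect.~11]{ROS} a positive answer for the groups killed by $p$, as an application of his theory of permawound groups. Our objective is to treat the groups of arbitrary exponent.

\begin{theorem}\label{th_main}
Let $k$ be a field of characteristic $p>0$. The following assertions are equivalent:
\begin{enumerate}[label=\roman*)]
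 \item We have $[k:k^p]\leq p$.
 \item The unipotent quotients of the commutative pseudo-reductive groups over $k$ are exactly the commutative wound unipotent groups.
\end{enumerate}
\end{theorem}

The implication i) $\Rightarrow$ ii) is the answer to Totaro's question. The converse rests on an example of the same kind as his, and we include a short proof in Section \ref{section_sharp}.

\bigskip
We deduce Theorem \ref{th_main} from a more precise result, which says that the basic example accounts for all commutative wound groups. We write $k_n=k^{1/p^n}$.

\begin{theorem}\label{th_embedding}
We assume $[k:k^p]=p$. Let $U$ be a smooth connected commutative unipotent group killed by $p^n$. Then $U$ is wound if and only if there exist a torus $T$ and a homomorphism
$$U\longrightarrow \R_{k_n/k}(T_{k_n})/T$$
which is injective on the points with values in a separable closure of $k$.
\end{theorem}

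In general this homomorphism cannot be chosen to be a closed immersion (see Remark \ref{rem_not_immersion}).

\bigskip
The difficulty in passing from the exponent $p$ to an arbitrary exponent is that a homomorphism given on a subgroup has to be extended to the whole group. This cannot be done within one of the groups
$$J_n=\R_{k_n/k}(\Gm)/\Gm,$$
but it can be done in the chain $J_1\subset J_2\subset\cdots$.

\begin{theorem}\label{th_extension}
We assume that $k$ is separably closed and $[k:k^p]=p$. Let $G$ be a smooth commutative unipotent group and $U$ a smooth subgroup such that $G/U$ is killed by $p^m$ and does not contain $\Ga$. Then every homomorphism $U\to J_n$ extends to a homomorphism $G\to J_{n+m}$.
\end{theorem}

For $m=1$, we use the Verschiebung of $G$ to construct the required homomorphism modulo $J_1$. The obstruction to lifting it is then an extension of $G/U$ by $J_1$ which is killed by $p$, whatever the exponent of $G$ may be, and every such extension splits.

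The statements on groups killed by $p$ which enter this argument are close to results of \cite{ROS}, and we claim no novelty for them. We give direct proofs in Section \ref{section_exponent_p}. The Weil restriction along the Frobenius map, used in Section \ref{section_division}, is the basic step in Kazuya Kato's construction of the relative perfection (\cite{KAT}). Otto Overkamp and Takashi Suzuki developed in \cite{OS} a duality theory for the relative perfections of unipotent groups, and Overkamp and Ismaele Vanni related in \cite[Sect.~7.4]{OV} the unirational wound groups to quotients of Weil restrictions of tori, up to relative perfection. Theorems \ref{th_embedding} and \ref{th_extension} are in the same spirit, but they concern the groups of finite type themselves, and our proofs do not use these works.

\bigskip
For comparison, we show in Section \ref{section_pseudo_abelian} that the analogous problem for pseudo-abelian varieties has a positive answer over every imperfect field. We do not know a simple description of the unipotent quotients of commutative pseudo-reductive groups when $[k:k^p]>p$.

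\paragraph*{Notations and conventions.} The base field $k$ has characteristic $p>0$, and $k_s$ is a separable closure. A group is a commutative group scheme of finite type over $k$, assumed to be affine except in Section \ref{section_pseudo_abelian}. Subgroups are closed subgroup schemes and need not be smooth. Unipotent groups, including the groups $J_n$, are written additively.

We denote by $F_G:G\to G^{(p)}$ the relative Frobenius of a group $G$ and by $V_G:G^{(p)}\to G$ its Verschiebung. They are functorial in $G$ and satisfy $V_G\circ F_G=p$. If $G$ is smooth then $F_G$ is faithfully flat, so a smooth group killed by $p$ has $V_G=0$. We use \cite{DG} and \cite[App.~A and B]{CGP} as general references.


\section{Wound groups and Weil restrictions}

\subsection{Wound unipotent groups}

When $k$ is separably closed, the following standard facts will be used without comment. The set $G(k)$ is dense in any smooth group $G$, so a homomorphism defined on $G$ is determined by its effect on $G(k)$. The closure of a subgroup of $G(k)$ is a smooth subgroup of $G$. A smooth surjective morphism is surjective on $k$-rational points; in particular $(G/H)(k)=G(k)/H(k)$ for every smooth subgroup $H$.

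\bigskip
Recall that a unipotent group is split if it is an iterated extension of copies of $\Ga$. Quotients and extensions of split groups are split, and a non-trivial split group contains $\Ga$.

\begin{definition}
A smooth unipotent group $G$ is said to be semiwound if $\Hom(\Ga,G)=0$, or equivalently if $G$ does not contain $\Ga$. It is said to be wound if in addition it is connected.
\end{definition}

The term ``semiwound'' is taken from \cite{ROS}, where smoothness is not required. Every homomorphism from a split group to a semiwound group is trivial. Being wound and being pseudo-reductive are both insensitive to the extension $k_s/k$ (see \cite[Prop.~B.3.2 and Prop.~1.1.9]{CGP}).

\bigskip
A quotient of a wound group may be split. The next lemma, a variant of \cite[Prop.~B.3.2]{CGP}, gives a filtration for which this does not happen.

\begin{lemma}\label{lemma_filtration}
We assume that $k$ is separably closed. Let $W$ be a semiwound group killed by $p^m$, with $m\geq1$, and $W_1$ the closure of the $p$-torsion subgroup of $W(k)$. Then $W_1$ is semiwound and killed by $p$, and $W/W_1$ is semiwound and killed by $p^{m-1}$.
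\end{lemma}

\begin{proof}
The group $W_1$ is smooth and $p$ kills a dense subset of it. So $W_1$ is killed by $p$, and $W_1(k)$ is exactly the $p$-torsion subgroup of $W(k)$. The multiplication by $p$ on $W$ thus induces a homomorphism $W/W_1\to W$ which is injective on $k$-rational points. Since $W$ is semiwound, any homomorphism $\Ga\to W/W_1$ vanishes on $\Ga(k)$, hence is trivial. Finally $p^{m-1}W(k)\subseteq W_1(k)$, so $p^{m-1}$ kills $W/W_1$.
\end{proof}

We also need the following well-known fact.

\begin{lemma}\label{lemma_character}
Let $C$ be an extension of $\Ga^d$ by $\Gm$ over an arbitrary field. There exists a character of $C$ which restricts to the identity of $\Gm$.
\end{lemma}

\begin{proof}
The $\Gm$-torsor $C\to\A^d$ is trivial, so there is a $\Gm$-equivariant morphism $\chi:C\to\Gm$ which maps the neutral element to $1$. The function $\chi(cc')\chi(c)^{-1}\chi(c')^{-1}$ on $C\times C$ is invariant under $\Gm\times\Gm$. It comes from a unit on $\A^{2d}$, so it is constant and equal to $1$.
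\end{proof}

\begin{corollary}\label{cor_necessary}
The unipotent quotient of a commutative pseudo-reductive group is wound.
\end{corollary}

\begin{proof}
We can assume that $k$ is separably closed, so that the maximal torus $T$ of the pseudo-reductive group $C$ is split. If $C/T$ contained $\Ga$ then, by Lemma \ref{lemma_character} applied to each factor of $T$, its inverse image in $C$ would be isomorphic to $T\times\Ga$. This is impossible.
\end{proof}


\subsection{\texorpdfstring{The groups $J_n$}{The groups Jn}}

From now on and until the end of Section \ref{section_arbitrary}, we assume $[k:k^p]=p$ and we fix $t\in k\setminus k^p$. Then $k_n=k(t^{1/p^n})$ has degree $p^n$ over $k$. For $n\geq0$ we set
$$R_n=\R_{k_n/k}(\Gm),\qquad J_n=R_n/\Gm .$$
Thus $R_n(A)=(A\otimes_kk_n)^\times$ for every $k$-algebra $A$, and $J_n(k)=k_n^\times/k^\times$. For $m\leq n$, the group $R_m$ is a subgroup of $R_n$ and $J_m$ is a subgroup of $J_n$. If $L/k$ is a separable algebraic extension then $[L:L^p]=p$ and $L\otimes_kk_n=L^{1/p^n}$, so the formation of $R_n$ and $J_n$ commutes with the base change to $L$.

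\begin{lemma}\label{lemma_Jn}
\begin{enumerate}
 \item The group $J_n$ is wound and killed by $p^n$.
 \item We assume that $k$ is separably closed. If $G$ is a smooth group killed by $p^m$ and $m\leq n$, then every homomorphism $G\to J_n$ factorizes through $J_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $p^n$th power of an element of $A\otimes_kk_n$ lies in $A$. So the smooth connected group $J_n$ is killed by $p^n$, hence is unipotent. Since $\Pic\A^1_k=0$, a morphism $\A^1_k\to J_n$ lifts to $R_n$. The lift is given by a unit of a polynomial ring over $k_n$, so it is constant.

The $p^m$-torsion subgroup of $k_n^\times/k^\times$ is $k_m^\times/k^\times$. So the homomorphism in the second assertion maps $G(k)$ into $J_m(k)$, and $G(k)$ is dense in $G$.
\end{proof}

\begin{remark}
The group $J_n$ is the Jacobian of the curve obtained by pinching the closed point $\{u^{p^n}=t\}$ of $\PP^1_k$ onto a $k$-rational point (see \cite{FER} and \cite[Sect.~9.2]{BLR}). A line bundle of degree $0$ on this curve amounts to the trivial bundle on $\PP^1_k$ together with a $k$-structure on its fiber at that point, whence the quotient $k_n^\times/k^\times$.
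\end{remark}

The equation of $J_1$ is due to Joseph Oesterl\'e (\cite[VI.5.3]{OES}). It follows from an identity which we shall use again. Let $D$ be a derivation of a commutative ring of characteristic $p$ such that $D^p=D$, let $g$ be a unit and $y=D(g)/g$. The operator $D+y$ is conjugate to $D$ by the multiplication by $g$, so $(D+y)^p=D+y$. Jacobson's formula $(D+y)^p=D^p+D^{p-1}(y)+y^p$ then gives
\begin{equation}\label{eq_jacobson}
y^p=y-D^{p-1}(y).
\end{equation}

\begin{lemma}\label{lemma_J1}
The group $J_1$ is isomorphic to the subgroup of $\Ga^p$ given by the equation
$$a_0=a_0^p+ta_1^p+\cdots+t^{p-1}a_{p-1}^p .$$
\end{lemma}

\begin{proof}
Let $s=t^{1/p}$ and let $D$ be the $A$-linear derivation of $A\otimes_kk_1$ such that $D(s)=s$. For $g\in R_1(A)$ we write $D(g)/g=\sum_{i=0}^{p-1}a_is^i$. This defines a homomorphism $R_1\to\Ga^p$ with kernel $\Gm$, hence a closed immersion $J_1\to\Ga^p$. By \eqref{eq_jacobson}, its image lies in the subgroup $Z$ given by the above equation. Over $k_1$ we can replace the coordinate $a_1$ with $b=\sum a_is^i$, and the equation becomes $a_0=b^p$. So $Z$ is integral of dimension $p-1=\dim J_1$, and $J_1=Z$.
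\end{proof}


\subsection{\texorpdfstring{Division by $p$}{Division by p}}\label{section_division}

The $p$th power map sends $R_{n+1}$ to $R_n$ and $R_1$ to $\Gm$. It induces a homomorphism
$$\pi:J_{n+1}/J_1=R_{n+1}/R_1\longrightarrow J_n .$$
If $k$ is separably closed then $\pi$ is bijective on $k$-rational points, where it is the map $k_{n+1}^\times/k_1^\times\to k_n^\times/k^\times$ given by $x\mapsto x^p$.

\begin{lemma}\label{lemma_division}
Let $G$ be a group and $u:G^{(p)}\to J_n$ a homomorphism. There exists a homomorphism $u':G\to J_{n+1}/J_1$ such that $\pi\circ u'=u\circ F_G$.
\end{lemma}

\begin{proof}
The Frobenius map $F:k\to k$ is finite. For a group $H$, let $H^\sharp$ be the Weil restriction of $H$ along this map. So $H^\sharp(A)=H(A^{(p)})$, where $A^{(p)}=A\otimes_{k,F}k$. The relative Frobenius $A^{(p)}\to A$ gives a homomorphism $\pi_H:H^\sharp\to H$. By adjunction, a homomorphism $u:G^{(p)}\to H$ corresponds to a homomorphism $u':G\to H^\sharp$. Explicitly $u'(g)=u(g^{(p)})$ for $g\in G(A)$, so that $\pi_H\circ u'=u\circ F_G$. It remains to identify $\pi_{J_n}$ with $\pi$.

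\medskip
We have a ring isomorphism
$$A\otimes_kk_{n+1}\longrightarrow A\otimes_{k,F}k_n=A^{(p)}\otimes_kk_n,\qquad a\otimes x\longmapsto a\otimes x^p .$$
Its composite with the map $A^{(p)}\otimes_kk_n\to A\otimes_kk_n$ given by the relative Frobenius is $a\otimes x\mapsto a^p\otimes x^p$. Hence $R_n^\sharp\simeq R_{n+1}$, and $\pi_{R_n}$ is the $p$th power map. These isomorphisms are compatible with the inclusions, so the subgroup $\Gm^\sharp=R_0^\sharp$ corresponds to $R_1$. Weil restriction commutes with the quotient by a smooth subgroup (\cite[Cor.~A.5.4]{CGP}). Thus $J_n^\sharp\simeq R_{n+1}/R_1$, and $\pi_{J_n}$ corresponds to $\pi$.
\end{proof}


\section{\texorpdfstring{Groups killed by $p$}{Groups killed by p}}\label{section_exponent_p}

In this section we assume that $k$ is separably closed.

\subsection{Additive functions}

Let $k[F]$ be the ring of twisted polynomials, with $F\lambda=\lambda^pF$ for $\lambda\in k$. For a group $G$, the space $M(G)=\Hom(G,\Ga)$ is a left $k[F]$-module, where $Fm=m^p$. The functor $M$ is an exact anti-equivalence from the category of groups with trivial Verschiebung to the category of finitely generated $k[F]$-modules, and $M(\Ga)=k[F]$ (see \cite[IV.3, Cor.~6.7]{DG}).

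\bigskip
Let $W$ be a smooth group killed by $p$ and $M=M(W)$. For a $k$-subspace $N$ of $M$, we denote by $kFN$ the subspace spanned by $F(N)$. Since $(1,t,\ldots,t^{p-1})$ is a basis of $k$ over $k^p$, its elements are the sums $\sum_{i=0}^{p-1}t^iFn_i$ with $n_i\in N$. If such a sum is zero then, evaluating on $W(k)$, we see that every $n_i$ is zero. So there are unique additive maps $\psi_0,\ldots,\psi_{p-1}:kFM\to M$ such that
$$\mu=\sum_{i=0}^{p-1}t^iF\psi_i(\mu)\qquad\textrm{for all }\mu\in kFM .$$
We set $\psi=\psi_0$. For $\lambda\in k$ and $\mu\in kFM$ we have
$$\psi(\lambda^p\mu)=\lambda\psi(\mu),\qquad\psi_i(\mu)=\psi(t^{-i}\mu).$$
Consequently, if $P$ is a $k$-subspace of $kFM$ then $\psi(P)$ is a $k$-subspace of $M$, and
\begin{equation}\label{eq_psi}
\psi(P)\subseteq N\iff P\subseteq kFN .
\end{equation}

By Lemma \ref{lemma_J1}, a homomorphism $W\to J_1$ is a tuple $(m_0,\ldots,m_{p-1})\in M^p$ such that $m_0=\sum t^iFm_i$. Equivalently, it is an element $\mu\in kFM$ such that $\psi(\mu)=\mu$, the tuple being $(\psi_i(\mu))_i$.

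\begin{lemma}\label{lemma_subspace}
If $W$ is semiwound then there exists a finite-dimensional subspace $N$ of $M$ which generates $M$ as a $k[F]$-module and satisfies $\psi(N\cap kFM)=N$.
\end{lemma}

\begin{proof}
Let us say that a finite-dimensional subspace $N$ is admissible if it generates $M$ and $\psi(N\cap kFM)\subseteq N$. We first show that such a subspace exists. Let $N_0$ be a finite-dimensional subspace which generates $M$, and set $N_j=N_0+kFN_{j-1}$ for $j\geq1$. Then $M$ is the increasing union of the $N_j$. So for $j$ large enough we have $N_0\cap kFM\subseteq kFN_j$, and
$$N_j\cap kFM=(N_0\cap kFM)+kFN_{j-1}\subseteq kFN_j .$$
By \eqref{eq_psi}, $N_j$ is admissible.

\medskip
Let $N$ be an admissible subspace of minimal dimension and $P=N\cap kFM$. Assume that $\psi(P)$ is contained in a hyperplane $N'$ of $N$, so that $P\subseteq kFN'$.

If $P\not\subseteq N'$ then $N=N'+P\subseteq N'+kFN'$. So $N'$ generates $M$. Moreover $\psi(N'\cap kFM)\subseteq\psi(P)\subseteq N'$. Hence $N'$ is admissible, which contradicts the minimality of $N$.

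\medskip
Thus $P\subseteq N'$. Let $e\in N\setminus N'$ and let $M'$ be the submodule generated by $N'$, so that $M'=N'+kFM'$. We claim that $M/M'$ is the free module with basis $e$. Otherwise, choose a relation $\sum_{j=0}^r\lambda_jF^je\in M'$ with $\lambda_r\neq0$ and $r$ minimal, and write
$$\sum_{j=0}^r\lambda_jF^je=n'+\mu'\qquad\textrm{with }n'\in N'\textrm{ and }\mu'\in kFM'.$$
The element $\lambda_0e-n'$ lies in $N\cap kFM=P\subseteq N'$. So $\lambda_0=0$, $r\geq1$ and $n'\in P\subseteq kFN'$. It follows that $\sum_{j=1}^r\lambda_jF^je\in kFM'$. We write $\lambda_j=\sum_it^i\lambda_{ij}^p$ and choose $i$ such that $\lambda_{ir}\neq0$. Applying $\psi_i$, we get $\sum_{j=1}^r\lambda_{ij}F^{j-1}e\in M'$, which contradicts the minimality of $r$.

This proves the claim. We obtain a nonzero map of modules $M\to k[F]$, that is, a non-trivial homomorphism $\Ga\to W$. This is impossible, so $\psi(P)=N$.
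\end{proof}


\subsection{\texorpdfstring{Homomorphisms to $J_1$}{Homomorphisms to J1}}

\begin{proposition}\label{prop_psi}
Let $W$ be a semiwound group killed by $p$ and $M=M(W)$. The map $\psi-\id:kFM\to M$ is surjective. If $W$ is non-trivial then this map is not injective.
\end{proposition}

\begin{proof}
Let $N$ be given by Lemma \ref{lemma_subspace}, and let $(e_1,\ldots,e_d)$ be a basis of $P=N\cap kFM$. The map
$$\iota:k^{pd}\longrightarrow P,\qquad a=(a_{ij})\longmapsto\sum_{i=0}^{p-1}\sum_{j=1}^dt^ia_{ij}^p\,e_j$$
is bijective. We have $\psi(\iota(a))=\sum_{i,j}a_{ij}\psi(t^ie_j)$. So $\ell=\psi\circ\iota$ is a linear map $k^{pd}\to N$, and it is surjective because $\psi(P)=N$.

We regard $\Theta=\ell-\iota$ as a homomorphism from $\Ga^{pd}$ to the vector group associated with $N$. Its differential is $\ell$, so $\Theta$ is smooth and surjective. Hence it is surjective on $k$-rational points, that is, $(\psi-\id)(P)=N$.

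\medskip
Let $I$ be the image of $\psi-\id$. We set $N_0=N$ and $N_j=N+kFN_{j-1}$, and we show by induction that $N_j\subseteq I$. The case $j=0$ has just been proved. For $\mu\in kFN_{j-1}$ we have $\psi(\mu)\in N_{j-1}\subseteq I$, so $\mu=\psi(\mu)-(\psi-\id)(\mu)$ lies in $I$. Since $M$ is the union of the $N_j$, we get $I=M$.

\medskip
Assume now that $W$ is non-trivial, so that $N\neq0$, and that $\psi-\id$ is injective. The kernel of $\Theta$ is smooth and has no nonzero $k$-rational point, so $\Theta$ is an isomorphism. Its inverse is given by additive polynomials. We write it as $\rho_0+\cdots+\rho_r$, where $\rho_j$ is homogeneous of degree $p^j$ and $\rho_r\neq0$. The component of degree $p^{r+1}$ of the equality $\Theta\circ(\rho_0+\cdots+\rho_r)=\id$ reads $\iota\circ\rho_r=0$. But $\iota$ is injective on $k$-rational points, so $\rho_r=0$. This is a contradiction.
\end{proof}

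\begin{corollary}\label{cor_exponent_p}
\begin{enumerate}
 \item\label{item_nonzero} A non-trivial semiwound group killed by $p$ has a non-trivial homomorphism to $J_1$.
 \item\label{item_extend} Let $G$ be a smooth group killed by $p$ and $U$ a smooth subgroup such that $G/U$ is semiwound. Every homomorphism $U\to J_1$ extends to a homomorphism $G\to J_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is the non-injectivity of $\psi-\id$. For the second one, we set $W=G/U$ and use the exact sequence
$$0\to M(W)\to M(G)\to M(U)\to0 .$$
We lift the $p$ components of the given homomorphism to elements $m_0,\ldots,m_{p-1}$ of $M(G)$. Then $m_0-\sum t^iFm_i$ lies in $M(W)$. By Proposition \ref{prop_psi}, it equals $\psi(\mu)-\mu$ for some $\mu\in kFM(W)$. The elements $m_i'=m_i-\psi_i(\mu)$ have the same restrictions to $U$ as the $m_i$, and they satisfy $m_0'=\sum t^iFm_i'$.
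\end{proof}


\section{Groups of arbitrary exponent}\label{section_arbitrary}

\subsection{Extension of homomorphisms}

\begin{proof}[Proof of Theorem \ref{th_extension}]
Let $f:U\to J_n$ be a homomorphism and $W=G/U$. We first assume that $W$ is killed by $p$. Then $V_W=0$, so by functoriality $V_G$ factorizes through $U$. We apply Lemma \ref{lemma_division} to $u=f\circ V_G$ and obtain a homomorphism $u':G\to J_{n+1}/J_1$ such that
$$\pi(u'(g))=f(pg)\qquad\textrm{for all }g\in G(k).$$
We form the fiber product
$$\widetilde{G}=G\times_{J_{n+1}/J_1}J_{n+1}.$$
It is an extension of $G$ by $J_1$, hence a smooth unipotent group. Since $\pi$ is injective on $k$-rational points and is induced by the multiplication by $p$, we have
\begin{equation}\label{eq_points}
\widetilde{G}(k)=\{(g,x)\in G(k)\times J_{n+1}(k)\mid f(pg)=px\}.
\end{equation}

\medskip
By \eqref{eq_points}, the graph $U\to G\times J_{n+1}$ of $f$ maps $U(k)$ into $\widetilde{G}(k)$. As $U$ is smooth, this graph identifies $U$ with a subgroup $\widetilde{U}$ of $\widetilde{G}$, which meets the subgroup $J_1=\{0\}\times J_1$ trivially. So the smooth group $\widetilde{W}=\widetilde{G}/\widetilde{U}$ lies in an exact sequence
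$$0\to J_1\to\widetilde{W}\to W\to0 .$$
For $(g,x)\in\widetilde{G}(k)$ we have $pg\in U(k)$ and, by \eqref{eq_points} again,
$$p\cdot(g,x)=(pg,f(pg))\in\widetilde{U}(k).$$
Therefore $\widetilde{W}$ is killed by $p$. By Corollary \ref{cor_exponent_p}(\ref{item_extend}), the identity of $J_1$ extends to a homomorphism $\widetilde{W}\to J_1$. Let $r:\widetilde{G}\to J_1$ be its composite with the quotient map. The homomorphism
$$\widetilde{G}\longrightarrow J_{n+1},\qquad(g,x)\longmapsto x-r(g,x)$$
vanishes on $J_1$, so it induces a homomorphism $h:G\to J_{n+1}$. Since $r$ vanishes on $\widetilde{U}$, the restriction of $h$ to $U$ is $f$.

\medskip
For the general case we argue by induction on $m$. Let $W_1$ be the subgroup of $W$ given by Lemma \ref{lemma_filtration} and $G_1$ its inverse image in $G$, which is smooth. By the first case, $f$ extends to a homomorphism $G_1\to J_{n+1}$. The group $G/G_1\simeq W/W_1$ is semiwound and killed by $p^{m-1}$, so this homomorphism extends in turn to $G\to J_{n+m}$.
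\end{proof}


\subsection{Separation of points}

\begin{proposition}\label{prop_separation}
We assume that $k$ is separably closed. Let $G$ be a semiwound group killed by $p^n$ and $g$ a nonzero element of $G(k)$. There exists a homomorphism $f:G\to J_n$ such that $f(g)\neq0$.
\end{proposition}

\begin{proof}
Replacing $g$ with a multiple, we can assume that it has order $p$. Let $Z\simeq\Z/p\Z$ be the subgroup generated by $g$. Let $S$ be a split subgroup of $G/Z$ of maximal dimension, and $G_0$ its inverse image in $G$. Then $G_0$ is a non-trivial semiwound group. An extension of split groups is split, so $G/G_0\simeq(G/Z)/S$ is semiwound too.

The multiplication by $p$ on $G_0$ factorizes through a homomorphism $S\to G_0$, which must be trivial. So $G_0$ is killed by $p$. By Corollary \ref{cor_exponent_p}(\ref{item_nonzero}), there exists a non-trivial homomorphism $f_0:G_0\to J_1$. We have $f_0(g)\neq0$, for otherwise $f_0$ would give a non-trivial homomorphism from the split group $S$ to the wound group $J_1$.

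By Theorem \ref{th_extension}, $f_0$ extends to a homomorphism $f:G\to J_{n+1}$. By Lemma \ref{lemma_Jn}, $f$ factorizes through $J_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_embedding}]
For any torus $T$, the group $\R_{k_n/k}(T_{k_n})/T$ becomes a power of $J_n$ over $k_s$, so it is wound. If $U$ has a homomorphism to this group which is injective on $U(k_s)$, then every homomorphism $\Ga\to U$ vanishes on $\Ga(k_s)$. So $U$ is wound.

\medskip
Conversely, assume that $U$ is wound, so that $U_{k_s}$ is wound too. By noetherianity, the intersection of the kernels of all homomorphisms $U_{k_s}\to(J_n)_{k_s}$ is the intersection of finitely many of them. By Proposition \ref{prop_separation}, this intersection has no nonzero $k_s$-rational point. We thus get a homomorphism $f:U_{k_s}\to(J_n^r)_{k_s}$ which is injective on $U(k_s)$.

It is defined over a finite separable extension $L/k$, and so corresponds to a homomorphism $f':U\to\R_{L/k}\left((J_n^r)_L\right)$. Over $k_s$ the target is a product indexed by the embeddings of $L$ in $k_s$, and $f$ is one of the components of $f'$. So $f'$ is injective on $U(k_s)$. Finally, for the torus $T=\R_{L/k}(\Gm^r)$ we have
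$$\R_{L/k}\left((J_n^r)_L\right)\simeq\R_{L/k}\left((R_n^r)_L\right)/T\simeq\R_{k_n/k}(T_{k_n})/T .\qedhere$$
\end{proof}

\begin{remark}\label{rem_not_immersion}
Let us show that the wound group $J_2/J_1$ is not a subgroup of any $J_n^r$, with $k$ separably closed. We can assume $n\geq2$. Pulling back the $\Gm$-torsor $R_n\to J_n$ gives a group homomorphism $\Hom(J_2,J_n)\to\Pic J_2$. It is injective: an element of the kernel lifts to a morphism $J_2\to R_n$, that is, to a unit on $(J_2)_{k_n}$, and this unit is constant because $J_2$ is geometrically an affine space. Now $J_2$ is the complement in $\PP^{p^2-1}_k$ of the integral hypersurface $\{\sum_{i<p^2} t^ia_i^{p^2}=0\}$, so $\Pic J_2\simeq\Z/p^2\Z$. Hence $\Hom(J_2,J_n)$ is generated by the inclusion, which has order $p^2$. It follows that every homomorphism $J_2/J_1\to J_n$ is a multiple of $\pi:J_2/J_1\to J_1$, and the kernel of $\pi$ has dimension at least $(p-1)^2$.
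\end{remark}


\subsection{Construction of pseudo-reductive groups}

We can now prove the implication i) $\Rightarrow$ ii) of Theorem \ref{th_main}. Over a perfect field there is nothing to prove, since wound groups are trivial and commutative pseudo-reductive groups are tori. In view of Corollary \ref{cor_necessary}, it remains to show the following result.

\begin{theorem}\label{th_totaro}
We assume $[k:k^p]=p$. Every commutative wound unipotent group $U$ is the unipotent quotient of a commutative pseudo-reductive group.
\end{theorem}

\begin{proof}
Let $T$ and $U\to R/T$ be given by Theorem \ref{th_embedding}, where $R=\R_{k_n/k}(T_{k_n})$. We set
$$C=U\times_{R/T}R .$$
This is a commutative extension of $U$ by $T$. So $C$ is smooth, connected and affine, with maximal torus $T$ and unipotent quotient $U$.

The projection $C\to R$ is injective on $C(k_s)$, because $U\to R/T$ is injective on $U(k_s)$. The group $R(k_s)$ is a product of copies of the multiplicative group of the field $k_s^{1/p^n}$, so it has no element of order $p$. Hence $C(k_s)$ has no element of order $p$ either. A non-trivial smooth connected unipotent subgroup of $C$ would provide such an element, so $C$ is pseudo-reductive.
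\end{proof}

Over a separably closed field, Theorem \ref{th_extension} also shows that the tori which can occur depend only on a subgroup killed by $p$.

\begin{corollary}
We assume that $k$ is separably closed and $[k:k^p]=p$. Let $U$ be a wound group, $U_1$ its largest smooth connected subgroup killed by $p$, and $T$ a torus. Every extension of $U_1$ by $T$ is the restriction of an extension of $U$ by $T$. Moreover, an extension of $U$ by $T$ is pseudo-reductive if and only if its restriction to $U_1$ is so.
\end{corollary}

\begin{proof}
The group $U_1$ is the neutral component of the subgroup given by Lemma \ref{lemma_filtration}. So $U/U_1$ is an extension of a wound group by a finite \'etale group, hence is wound.

For the first assertion we can assume $T=\Gm$. Let $C_1$ be an extension of $U_1$ by $\Gm$. Over the perfect closure of $k$, hence over some $k_n$, the group $U_1$ becomes a power of $\Ga$. By Lemma \ref{lemma_character} and adjunction, there is a homomorphism $C_1\to R_n$ which is the identity on $\Gm$. So $C_1$ is the pullback of $R_n\to J_n$ by a homomorphism $U_1\to J_n$. By Theorem \ref{th_extension}, the latter extends to $U\to J_{n'}$ for some $n'\geq n$, and we pull back $R_{n'}\to J_{n'}$.

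Let now $C$ be an extension of $U$ by $T$. If $H$ is a non-trivial smooth connected unipotent subgroup of $C$, then for some $j\geq0$ the group $p^jH$ is non-trivial and killed by $p$. It is smooth and connected, so it lies above $U_1$. This proves the second assertion.
\end{proof}


\section{Arbitrary imperfect fields}

\subsection{Fields of larger degree of imperfection}\label{section_sharp}

The following proposition proves the implication ii) $\Rightarrow$ i) of Theorem \ref{th_main}. It should be compared with \cite[Ex.~9.7]{TOT}.

\begin{proposition}
We assume $[k:k^p]>p$. Let $a,b\in k$ be such that $[k^p(a,b):k^p]=p^2$, and let $U$ be the subgroup of $\Ga^3$ given by the equation
$$z=z^p+ax^p+by^p .$$
Then $U$ is wound of dimension $2$, and it is not the unipotent quotient of a commutative pseudo-reductive group.
\end{proposition}

\begin{proof}
The hypothesis on $a$ and $b$ still holds over $k_s$, so we can assume that $k$ is separably closed. Let $\alpha=a^{1/p}$, $\beta=b^{1/p}$ and $K=k(\alpha,\beta)$. With $w=z+\alpha x+\beta y$, the equation reads $z=w^p$. So $(w,x)$ is an isomorphism $U_K\to\Ga^2$, and $U$ is smooth and connected. A non-constant morphism $\A^1_k\to U$ would give, by taking the terms of highest degree, a linear relation between $1$, $a$ and $b$ over $k^p$. So $U$ is wound.

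The functions $z$, $x^{p^j}$ and $y^{p^j}$ for $j\geq0$ form a basis of $\Hom(U_K,\Ga)$. Indeed, their span contains $w$ and $x$ and is stable under the $p$th power map. They are linearly independent because the equation of $U$ has degree $p$ in $z$.

\medskip
It suffices to show that every extension $C$ of $U$ by $\Gm$ splits. By Lemma \ref{lemma_character}, there is a character $\chi$ of $C_K$ which is the identity on $\Gm$. Let $D$ be the $k$-derivation of $K$ such that $D(\alpha)=\alpha$ and $D(\beta)=0$, acting on $\mathcal{O}(C)\otimes_kK$ through the second factor. It commutes with the comultiplication, so $\theta=D(\chi)/\chi$ is an additive function on $C_K$. Such a function vanishes on $\Gm$, hence comes from $U_K$. We write
$$\theta=cz+\sum_{j\geq0}\left(u_jx^{p^j}+v_jy^{p^j}\right)$$
with coefficients in $K$, almost all zero. The map $\varepsilon=\id-D^{p-1}$ is a $k(\beta)$-linear projection of $K$ onto $k(\beta)$. By \eqref{eq_jacobson}, $\theta^p$ is obtained by applying $\varepsilon$ to the coefficients of $\theta$. Since $z^p=z-ax^p-by^p$, this gives
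\begin{gather*}
c^p=\varepsilon(c),\qquad\varepsilon(u_0)=\varepsilon(v_0)=0,\qquad u_0^p-ac^p=\varepsilon(u_1),\qquad v_0^p-bc^p=\varepsilon(v_1),\\
u_j^p=\varepsilon(u_{j+1})\quad\textrm{and}\quad v_j^p=\varepsilon(v_{j+1})\qquad\textrm{for }j\geq1 .
\end{gather*}
By descending induction we get $u_j=v_j=0$ for $j\geq1$. So $u_0=\alpha c$ and $v_0=\beta c$. Then $0=\varepsilon(v_0)=\beta\varepsilon(c)=\beta c^p$, whence $c=0$ and $\theta=0$.

Thus $D(\chi)=0$. By symmetry, $\chi$ is also killed by the derivation which maps $\alpha$ to $0$ and $\beta$ to $\beta$. The common kernel of these two derivations of $K$ is $k$. So $\chi$ is defined over $k$, and it splits the extension.
\end{proof}


\subsection{Pseudo-abelian varieties}\label{section_pseudo_abelian}

A pseudo-abelian variety is a smooth connected algebraic group with no non-trivial smooth connected affine normal subgroup. Totaro proved in \cite{TOT} that such a group is commutative and is, in a unique way, an extension of a smooth connected unipotent group by an abelian variety. He also showed that every smooth connected commutative group killed by $p$ over an imperfect field occurs as this unipotent quotient (\cite[Sect.~6 and 7]{TOT}). If the abelian variety is not prescribed, the restriction on the exponent is easy to remove.

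\begin{proposition}
Over an imperfect field $k$, every smooth connected commutative unipotent group $U$ is the unipotent quotient of a pseudo-abelian variety.
\end{proposition}

\begin{proof}
By \cite[V.1, 2.5]{DG}, $U$ is a subgroup of $\mathbf{W}_n^r$ for some $n$ and $r$, where $\mathbf{W}_n$ is the group of Witt vectors of length $n$. Let $t\in k\setminus k^p$, let $[t]$ be its Teichm\"uller representative and set
$$H_0=\{(x,y)\in\mathbf{W}_n\times\mathbf{W}_n\mid F^ny=[t]\cdot F^nx\}.$$
In coordinates, the equations are $y_i^{p^n}=t^{p^i}x_i^{p^n}$ for $0\leq i<n$. As $t^{p^i}$ is not a $p^n$th power in $k_s$, we have $H_0(k_s)=0$. The first projection $H_0\to\mathbf{W}_n$ is faithfully flat with finite kernel. So the inverse image $H$ of $U$ in $H_0^r$ is an extension of $U$ by a finite group $N$, and $H(k_s)=0$.

By a theorem of Raynaud, every finite commutative group scheme over a field is a subgroup of an abelian variety (\cite[Th.~3.1.1]{BBM}). We embed $N$ in an abelian variety $A$ and set $G=(A\times H)/N$, where $N$ is embedded antidiagonally. Then $G$ is an extension of $U$ by $A$, so it is smooth and connected. Moreover $G/H\simeq A/N$ is an abelian variety. A smooth connected affine subgroup of $G$ has trivial image in $G/H$, so it is contained in $H$. It has no nonzero $k_s$-rational point, hence is trivial.
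\end{proof}


\end{document}
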